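\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,bbm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\1}{{\mathbbm 1}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Slow strong convergence for an SDE with smooth coefficients]{A short proof of slow strong convergence for an SDE with smooth coefficients and derivatives of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [M\"uller-Gronbach, T., and Yaroslavtseva, L., arXiv:1707.08818] a stochastic differential equation (SDE) was constructed whose coefficients are smooth with first order derivatives of at most linear growth, and for which every method using $n$ values of the driving Brownian motion at fixed times has a $p$-th mean error of at least $c\cdot\ln^{-2/p}(n+1)$ at the final time. We give a short proof of this theorem. It consists of changing the sign of one Gaussian variable and bounding a minimum by a geometric mean, and it yields the stronger bound $c\cdot\ln^{-1/p}(n+1)$, which we show to be sharp. We also shorten the proof that an adaptive method achieves rate $1$ for the same SDE.
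\end{abstract}

\maketitle

\section{Introduction}

Let $T\in(0,\infty)$ and $d\in\N$, and let $X$ be the strong solution of an autonomous stochastic differential equation (SDE)
\begin{equation}\label{sde0}
dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dW(t),\quad t\in[0,T],\qquad X(0)=x_0,
\end{equation}
where $x_0\in\R^d$, $\mu,\sigma\colon\R^d\to\R^d$ and $W$ is a scalar Brownian motion. We are concerned with how well $X(T)$ can be recovered from $n$ values of $W$.

For Lipschitz continuous coefficients the error of the Euler scheme decays polynomially in $n$. Tamed schemes retain a polynomial rate under a one-sided Lipschitz condition on the drift together with polynomial growth of its derivative, see e.g.\ \cite{HJK12,S13}. Smoothness alone does not suffice. Hairer, Hutzenthaler and Jentzen \cite{HHJ15} found smooth bounded coefficients for which the Euler scheme has no polynomial rate. By \cite{JMY16}, even the best method based on fixed evaluation times can converge arbitrarily slowly for such coefficients. This was extended to $d=2$ in \cite{GJS17} and to adaptive methods in \cite{Y17}.

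The examples in \cite{JMY16} rely on very fast growth of the derivatives of the drift. M\"uller-Gronbach and Yaroslavtseva \cite{MY17} showed that slow convergence also occurs without it. For each $p\in[1,\infty)$ they constructed an SDE \eqref{sde0} with $d=7$, smooth coefficients with first order derivatives of at most linear growth, and $\EE[\sup_{t\in[0,T]}|X(t)|^p]<\infty$, such that the minimal errors
\begin{equation}\label{en}
e_n=\inf_{\substack{s_1,\dots,s_n\in[0,T]\\ u\colon\R^n\to\R\text{ measurable}}}
\bigl(\EE\bigl[|X_7(T)-u(W(s_1),\dots,W(s_n))|^p\bigr]\bigr)^{1/p}
\end{equation}
satisfy, for some $c\in(0,\infty)$ and all $n\in\N$,
\begin{equation}\label{old}
e_n\ge c\cdot\ln^{-2/p}(n+1).
\end{equation}
This is their main result \cite[Theorem 1]{MY17}. They also gave an adaptive method with error of order $1/n$ at average cost of order $n$. An earlier example of a gain in the rate through adaptation is due to Hefter and Herzwurm \cite{HH17}.

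In this note we give a simpler proof of \eqref{old}, for the same SDE and under the same assumptions. The solution satisfies $X_7(T)=G(N)$, where $N$ is standard normal and $G^p(x)=e^{x^2/2}w(x)$ with a barely integrable function $w$. The only proof of \eqref{old} known to us, that of \cite{MY17}, reflects a Brownian bridge between two evaluation times. This turns $N=Z+Y$ into $Z-Y$. The difference $G(Z+Y)-G(Z-Y)$ is then estimated by bounding $G'$ from below and integrating over a rectangle fitted to the variance of the bridge term.

We do not estimate this difference directly. Instead we use the inequality
\[
a\le|a-b|+\sqrt{ab},\qquad a,b\ge0,
\]
with $a=G(Z+Y)$ and $b=G(Z-Y)$. In the geometric mean the cross terms $\pm ZY$ cancel, so its $p$-th moment is controlled by a product of two elementary Gaussian integrals. Far out in the tail of $N$ it is negligible, and hence the error is at least a fixed fraction of the $p$-th mean of $G(N)$ over that tail. No derivative or monotonicity of $G$ and no double integral is needed. Moreover, the bridge is replaced by a single second difference of $W$. The argument improves the exponent $2/p$ in \eqref{old} to the optimal value $1/p$.

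Some ingredients are borrowed. The SDE and the approximation methods are those of \cite{MY17}. Choosing an interval without evaluation times and symmetrizing the noise on it goes back to \cite[Lemma 4.1]{JMY16} and its application there; that paper attributes the principle to information-based complexity \cite{TWW88}. The second difference is a Haar coefficient as in the L\'evy--Ciesielski construction of $W$. Bounding a minimum by a geometric mean is familiar from lower bounds via the Hellinger affinity in statistics, see \cite[Chapter 2]{T09}. Our contribution is to apply this bound to the tails of the two reflected solutions. No result of the cited papers is used in the proofs.

Section~\ref{setting} recalls the SDE and computes its solution. In Section~\ref{results} we state the lower bound (Theorem~\ref{t1}) and the upper bounds (Theorems~\ref{t2} and~\ref{t3}). The lower bound is proved in Section~\ref{proof1} and, independently, the upper bounds in Section~\ref{proof2}. In Section~\ref{discuss} we show that the same proof gives arbitrarily slow convergence.

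\section{An SDE with smooth coefficients and derivatives of linear growth}\label{setting}

We work in the setting of \cite[Section 2]{MY17}. Thus $W$ is a standard Brownian motion on $[0,T]$ with respect to a normal filtration on a probability space $(\Omega,\mathcal F,\PP)$. We fix $p\in[1,\infty)$, times $0<\tau_1<\tau_2<T$, and functions $f,g,h\in C^\infty(\R,\R)$ such that $f$ and $f'$ are bounded, $g,h\ge0$, and
\begin{gather*}
\{f\ne0\}\subset(-\infty,\tau_1],\qquad \{g\neq0\}\subset[\tau_1,\tau_2],\qquad \{h\ne0\}\subset[\tau_2,T],\\
\alpha:=\inf_{t\in[0,\tau_1/2]}|f'(t)|>0,\qquad
\int_0^{\tau_1}f^2(t)\,dt=\int_{\tau_1}^{\tau_2}g(t)\,dt=\int_{\tau_2}^Th(t)\,dt=1.
\end{gather*}
For instance, $f$ can be a multiple of $\1_{(-\infty,\tau_1)}(t)\exp(1/(t-\tau_1))$, and $g,h$ can be bump functions. Put $\beta=\sup_{t\in[0,\tau_1]}|f'(t)|$ and
\begin{equation}\label{wG}
w(x)=\frac{1}{(1+x^2)^{1/2}\cdot\ln^2(2+x^2)},\qquad G(x)=\bigl(e^{x^2/2}\,w(x)\bigr)^{1/p},\qquad x\in\R.
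\end{equation}
The SDE is given by $X(0)=(0,0,0,0,1,0,0)$ and
\begin{equation}\label{sde}
\begin{aligned}
dX_1&=dt,\qquad dX_2=f(X_1)\,dW,\qquad dX_3=f^2(X_1)\,dt+2X_2f(X_1)\,dW,\\
dX_4&=\tfrac1{4p}\,g'(X_1)X_3\,dt,\qquad dX_5=X_4X_5\,dt,\\
dX_6&=h'(X_1)X_5\,w^{1/p}(X_2)\,dt,\qquad dX_7=X_5X_6\,dt.
\end{aligned}
\end{equation}

We write $\|V\|_q=(\EE[|V|^q])^{1/q}$ for $q\in(0,\infty)$. The letters $c,c_1,c_2,\dots$ denote positive constants, which may change from line to line and never depend on $n$, the evaluation times or the map $u$. We will often use that
\begin{equation}\label{gauss}
\EE\bigl[e^{aV^2}\bigr]=(1-2av)^{-1/2}\qquad\text{if } V\sim\mathcal N(0,v)\text{ and } 2av<1.
\end{equation}

The function $w$ is even and decreases on $[0,\infty)$. For $x\ge2$ we have $x\le(1+x^2)^{1/2}\le2x$ and $x^2\le2+x^2\le x^3$, so $w(x)\cdot x\ln^2x$ lies between $1/18$ and $1/4$. Hence
\begin{equation}\label{tail}
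w(R)\le\frac1R\quad\text{and}\quad\frac1{18\ln R}\le\int_R^\infty w(x)\,dx\le\frac1{4\ln R}\qquad\text{for } R\ge2.
\end{equation}
Finally, put
\[
N=\int_0^{\tau_1}f(t)\,dW(t).
\]
Then $N$ is standard normal, and by \eqref{wG},
\begin{equation}\label{mass}
\EE\bigl[G^p(N)\cdot\1_{\{|N|\ge R\}}\bigr]=\sqrt{2/\pi}\int_R^\infty w(x)\,dx<\infty\qquad\text{for } R\ge0.
\end{equation}

The following facts are from \cite[Section 2]{MY17}. We include their verification.

\begin{lemma}\label{l1}
The coefficients of \eqref{sde} are smooth, and their first order derivatives grow at most linearly. The equation has a unique strong solution $X$. It satisfies $\EE[\sup_{t\in[0,T]}|X(t)|^p]<\infty$ and
\begin{equation}\label{sol}
X(T)=\bigl(T,\,N,\,N^2,\,0,\,e^{N^2/(4p)},\,0,\,G(N)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $w$ and $w'/w$ are bounded, so are $w^{1/p}$ and its derivative. The functions $f,f',g',g'',h',h''$ are bounded too, and the first claim follows. The equations in \eqref{sde} can be solved uniquely one after the other. We get $X_1(t)=t$, $X_2(t)=\int_0^tf\,dW$ and, by It\^o's formula, $X_3=X_2^2$. In particular $X_2=N$ on $[\tau_1,T]$. The conditions on the supports of $g$ and $h$ then give
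\begin{align*}
X_4(t)&=\tfrac1{4p}N^2g(t), & X_5(t)&=\exp\Bigl(\tfrac1{4p}N^2\int_0^tg(s)\,ds\Bigr),\\
X_6(t)&=e^{N^2/(4p)}w^{1/p}(N)\,h(t), & X_7(t)&=G(N)\int_0^th(s)\,ds.
\end{align*}
This proves \eqref{sol}. By Doob's inequality $\sup_t|X_2(t)|$ has moments of all orders. Furthermore, $|X_4|+|X_5|+|X_6|\le c\cdot e^{N^2/(4p)}$ and $|X_7|\le G(N)$. The moment bound thus follows from \eqref{gauss} and \eqref{mass}.
\end{proof}

\section{Lower and upper error bounds}\label{results}

Our main result concerns the minimal errors \eqref{en} for the SDE \eqref{sde}. Since $\ln(n+1)\ge\ln2$, it implies \eqref{old}, that is, \cite[Theorem 1]{MY17}.

\begin{theorem}\label{t1}
There is a constant $c\in(0,\infty)$ such that
\[
e_n\ge\frac{c}{\ln^{1/p}(n+1)}\qquad\text{for every } n\in\N.
\]
\end{theorem}

We turn to the two methods of \cite[Section 3]{MY17}. For $k\in\N$ let $\overline W_k$ interpolate $W$ linearly between the nodes $i\tau_1/k$, $i=0,\dots,k$, and put
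\[
Z_k=-\int_0^{\tau_1}f'(t)\,\overline W_k(t)\,dt.
\]
The non-adaptive method $\widehat X_n(T)$ is obtained by substituting $Z_n$ for $N$ in \eqref{sol}. The adaptive method $\widehat X^*_n(T)$ has the same first six components, and its seventh component is $G(Z^*_n)$, where
\[
Z_n^*=Z_{nL_n},\qquad L_n=\bigl\lfloor\exp(Z_n^2/4)\bigr\rfloor .
\]
Thus $L_n=\ell$ if and only if $2\sqrt{\ln\ell}\le|Z_n|<2\sqrt{\ln(\ell+1)}$, which is the rule used in \cite{MY17}. The grids are nested, so $\widehat X^*_n(T)$ requires $nL_n$ values of $W$. The next statement is \cite[Theorem 2]{MY17}.

\begin{theorem}\label{t2}
There is a constant $c\in(0,\infty)$ such that for every $n\in\N$,
\[
\EE[nL_n]\le\sqrt2\cdot n\qquad\text{and}\qquad\|X(T)-\widehat X^*_n(T)\|_p\le\frac cn.
\]
\end{theorem}

The first estimate below is \cite[Theorem 3]{MY17}. The second one shows that Theorem~\ref{t1} is sharp.

\begin{theorem}\label{t3}
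For each $q\in(0,p)$ there is a constant $c\in(0,\infty)$ such that for every $n\in\N$,
\[
\|X(T)-\widehat X_n(T)\|_q\le\frac cn\qquad\text{and}\qquad\|X(T)-\widehat X_n(T)\|_p\le\frac c{\ln^{1/p}(n+1)}.
\]
\end{theorem}

\section{Proof of Theorem \ref{t1}}\label{proof1}

The proof rests on the following lemma.

\begin{lemma}\label{key}
Let $0<\rho^2\le1/2$, let $Y\sim\mathcal N(0,\rho^2)$ and $Z\sim\mathcal N(0,1-\rho^2)$, and let $U$ be a real random variable such that $Y$ is independent of $(Z,U)$. Then for all $R\ge0$,
\[
2\,\|G(Z+Y)-U\|_p\ge\Bigl(\sqrt{2/\pi}\int_R^\infty w(x)\,dx\Bigr)^{1/p}-\Bigl(\frac{2\,w(0)\,w(R)}{\rho^2}\Bigr)^{1/(2p)}.
\]
\end{lemma}

\begin{proof}
Put $A=G(Z+Y)$, $B=G(Z-Y)$ and $D=\{|Z+Y|\ge R\}$. We have
\[
A\le|A-B|+\min(A,B)\le|A-U|+|B-U|+\sqrt{AB}.
\]
By the symmetry of $Y$, the pairs $(A,U)$ and $(B,U)$ have the same law. Minkowski's inequality therefore gives
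\[
\|A\,\1_D\|_p\le2\,\|A-U\|_p+\|\sqrt{AB}\,\1_D\|_p.
\]
Since $Z+Y$ is standard normal, $\|A\,\1_D\|_p^p$ is given by \eqref{mass}. On $D$ we have
\[
(AB)^{p/2}=e^{(Z^2+Y^2)/2}\sqrt{w(Z+Y)\,w(Z-Y)}\le e^{Z^2/2}\,e^{Y^2/2}\sqrt{w(R)\,w(0)}.
\]
Finally, by \eqref{gauss}, $\EE[e^{Z^2/2}]\cdot\EE[e^{Y^2/2}]=(\rho^2(1-\rho^2))^{-1/2}\le(2/\rho^2)^{1/2}$.
\end{proof}

Now let $n\in\N$ and $s_1,\dots,s_n\in[0,T]$, and let $U=u(W(s_1),\dots,W(s_n))$ with $u$ measurable. Put $\delta=\tau_1/(4(n+1))$. Since $[0,\tau_1/2]$ contains $n+1$ disjoint open intervals of length $2\delta$, one of them, say $(t-\delta,t+\delta)$, contains no $s_i$. The second difference
\[
\xi=\frac{2W(t)-W(t-\delta)-W(t+\delta)}{\sqrt{2\delta}}
\]
is standard normal and uncorrelated with every $W(s_i)$. By the It\^o isometry and the mean value theorem,
\[
\rho:=\EE[\xi N]=\frac1{\sqrt{2\delta}}\int_{t-\delta}^t\bigl(f(s)-f(s+\delta)\bigr)\,ds=-\frac{\delta^{3/2}}{\sqrt2}\,f'(\eta)
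\]
for some $\eta\in[0,\tau_1/2]$. Hence $\alpha^2\delta^3/2\le\rho^2\le\beta^2\delta^3/2$.

Put $Y=\rho\xi$ and $Z=N-Y$. Then $Y$ is uncorrelated with $Z,W(s_1),\dots,W(s_n)$. All these variables are jointly Gaussian, so $Y$ is independent of $(Z,U)$. If $n$ is so large that $\beta^2\delta^3\le1$, we may apply Lemma~\ref{key} with $R=(n+1)^4$. Using $X_7(T)=G(Z+Y)$, \eqref{tail} and $\rho^2\ge c\cdot(n+1)^{-3}$, and taking the infimum over $s_1,\dots,s_n$ and $u$, we obtain
\[
2e_n\ge\frac{c_1}{\ln^{1/p}(n+1)}-\frac{c_2}{(n+1)^{1/(2p)}}.
\]
This proves the claim for all large $n$. Since $e_n$ is non-increasing in $n$, the claim holds for all $n\in\N$ with a smaller constant. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{proof2}

For $k\in\N$ let $f_k$ be the step function obtained by averaging $f$ over each cell of the grid $\{i\tau_1/k\colon i=0,\dots,k\}$, and let $\mathcal G_k$ be the $\sigma$-field generated by the values of $W$ on this grid. Since $f(\tau_1)=0$, integration by parts gives $Z_k=\int_0^{\tau_1}f_k\,dW$. Put
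\[
Y_k=N-Z_k=\int_0^{\tau_1}(f-f_k)\,dW,\qquad v_k=\|Y_k\|_2.
\]
The function $f-f_k$ has mean zero on each cell and is bounded by $\beta\tau_1/k$. Hence $Y_k$ is a centered Gaussian variable independent of $\mathcal G_k$, and for every $s\in(0,\infty)$,
\begin{equation}\label{YZ}
Z_k=\EE[N\,|\,\mathcal G_k],\qquad\Var(Z_k)=1-v_k^2,\qquad\|Y_k\|_s\le c/k,
\end{equation}
where $c$ depends on $s$ but not on $k$.

Next, write $G^p(x)=\exp(\psi(x^2))$ with
\[
\psi(t)=\tfrac t2-\tfrac12\ln(1+t)-2\ln\ln(2+t),\qquad t\ge0.
\]
The derivative $\psi'$ increases from $-1/\ln2$ to $1/2$. So $\psi$ is convex and $|\psi'|\le2$, and in particular $|G'(x)|\le4|x|\,G(x)$. Moreover, $\max(\psi(0),\psi)$ is convex and non-decreasing, which shows that
\begin{equation}\label{Phi}
\Phi:=\max(G^p(0),G^p)\ \text{ is convex on }\R,\qquad\text{and}\qquad\EE[\Phi(N)]<\infty\ \text{ by \eqref{mass}}.
\end{equation}

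If $\theta>0$ and $H\in C^1(\R,\R)$ satisfies $|H'(x)|\le c\cdot e^{\theta x^2}$ for all $x$, then
\begin{equation}\label{mvt}
|H(x)-H(y)|\le c\cdot|x-y|\cdot\bigl(e^{\theta x^2}+e^{\theta y^2}\bigr),\qquad x,y\in\R.
\end{equation}
This applies to $H=G$ with any $\theta>1/(2p)$. The following lemma is a version of \cite[Lemma 5]{MY17}.

\begin{lemma}\label{l3}
If $H$ satisfies \eqref{mvt} and $0<q<1/(2\theta)$, then $\|H(N)-H(Z_n)\|_q\le c/n$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Choose $r\in(q,1/(2\theta))$ and define $s$ by $1/s+1/r=1/q$. By H\"older's inequality,
\[
\|H(N)-H(Z_n)\|_q\le c\cdot\|Y_n\|_s\cdot\|e^{\theta N^2}+e^{\theta Z_n^2}\|_r.
\]
Now use \eqref{YZ} and \eqref{gauss}.
\end{proof}

Apply Lemma~\ref{l3} with $q=p$ and $\theta=1/(3p)$ to the functions $x$, $x^2$ and $e^{x^2/(4p)}$. This shows that the first six components of both methods have $p$-th mean error at most $c/n$. Only the seventh component remains to be considered.

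\begin{proof}[Proof of Theorem \ref{t2}]
Write $L=L_n$ and $Z^*=Z_n^*$. By \eqref{gauss} we have $\EE[L]\le\EE[e^{Z_n^2/4}]\le\sqrt2$, which is the cost bound.

For each $\ell\in\N$ the event $\{L=\ell\}$ belongs to $\mathcal G_n\subset\mathcal G_{\ell n}$. This has two consequences. First, the event is independent of $Y_{\ell n}$, so for $s\in(0,\infty)$,
\begin{equation}\label{a}
\EE\bigl[|L\cdot(N-Z^*)|^s\bigr]=\sum_{\ell=1}^\infty\PP(L=\ell)\cdot\ell^s\cdot\EE[|Y_{\ell n}|^s]\le\frac c{n^s}.
\end{equation}
Second, the conditional Jensen inequality on each of these events gives
\begin{equation}\label{b}
\EE[L^{-r}\varphi(Z^*)]\le\EE[L^{-r}\varphi(N)]\qquad\text{for } r\ge0\text{ and convex }\varphi\colon\R\to[0,\infty).
\end{equation}
Take $\theta=5/(9p)$, $r=9p/8$ and $s=9p$, so that $\theta>1/(2p)$, $1/r+1/s=1/p$ and $r\theta=5/8$. By \eqref{mvt}, H\"older's inequality, \eqref{a} and \eqref{b},
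\begin{align*}
\|G(N)-G(Z^*)\|_p&\le c\cdot\|L\cdot(N-Z^*)\|_s\cdot\bigl(\|L^{-1}e^{\theta N^2}\|_r+\|L^{-1}e^{\theta(Z^*)^2}\|_r\bigr)\\
&\le\frac cn\cdot\bigl(\EE[L^{-r}e^{5N^2/8}]\bigr)^{1/r}.
\end{align*}
We have $L^{-r}\le L^{-1}\le2e^{-Z_n^2/4}$ and $N^2\le\frac{11}{10}Z_n^2+11Y_n^2$. Hence, if $v_n^2\le1/16$, then by \eqref{gauss},
\[
\EE[L^{-r}e^{5N^2/8}]\le2\cdot\EE[e^{7Z_n^2/16}]\cdot\EE[e^{7Y_n^2}]\le16.
\]
This covers all but finitely many $n$. For the remaining $n$ it is enough that the error is finite, which we get from convexity as in the proof of \cite[Lemma 6]{MY17}. Indeed, \eqref{Phi} and \eqref{b} with $r=0$ give $\EE[G^p(Z^*)]\le\EE[\Phi(N)]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The first estimate follows from Lemma~\ref{l3} with $H=G$ and $\theta\in(1/(2p),1/(2q))$.

For the second estimate we use $|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$, the inequality $|e^x-e^y|\le(e^x+e^y)\min(1,|x-y|)$, and $|\psi'|\le2$. They yield
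\[
|G(N)-G(Z_n)|^p\le2\bigl(G^p(N)+G^p(Z_n)\bigr)\cdot\min(1,|N^2-Z_n^2|).
\]
Let $V$ be either $N$ or $Z_n$. Then $|N^2-Z_n^2|\le2|VY_n|+Y_n^2$. The conditional law of $Y_n$ is $\mathcal N(0,v_n^2)$ given $Z_n$, and it is $\mathcal N(v_n^2N,v_n^2(1-v_n^2))$ given $N$. In both cases $\EE[Y_n^2\,|\,V]\le v_n^2(1+V^2)$, and therefore
\[
\EE\bigl[|N^2-Z_n^2|\,\big|\,V\bigr]\le3v_n(1+V^2).
\]
If $v_n^2\le1/2$, then the density of $V$ is at most $e^{-x^2/2}$. Splitting the resulting integral at $R=2n^{1/4}$ and using \eqref{tail} and $v_n\le c/n$, we obtain
\[
\EE\bigl[|G(N)-G(Z_n)|^p\bigr]\le c\int_0^\infty w(x)\min\bigl(1,v_n(1+x^2)\bigr)\,dx\le\frac c{\sqrt n}+\frac c{\ln(n+1)}.
\]
For the finitely many remaining $n$ the error is finite, since $\EE[G^p(Z_n)]\le\EE[\Phi(N)]$ by Jensen's inequality.
\end{proof}

\section{Discussion}\label{discuss}

By Theorems~\ref{t1} and~\ref{t3}, the minimal non-adaptive error for the SDE \eqref{sde} is of exact order $\ln^{-1/p}(n+1)$, and this order is attained on an equidistant grid.

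The proof of the lower bound uses very little about $w$. Lemma~\ref{l1} holds for every smooth, positive, bounded and integrable even function $w$ with bounded $w'/w$. Lemma~\ref{key} needs in addition only that $w$ decreases on $[0,\infty)$. It is asked in \cite[Section 6]{MY17} whether arbitrarily slow convergence is possible when the derivatives grow at most linearly and the solution has a finite $p$-th moment. For non-adaptive methods, a change of $w$ shows that it is.

Indeed, let $(a_n)_{n\in\N}\subset(0,\infty)$ tend to zero. Choose a strictly decreasing null sequence $(b_n)_{n\in\N}$ with $b_n^{1/p}\ge a_n+(n+1)^{-1/(4p)}$, put $R_k=(k+1)^4$, and use
\[
w(x)=\sum_{k=1}^\infty(b_k-b_{k+1})\cdot\frac{R_k}{R_k^2+x^2}
\]
in the definition of $G$ and in \eqref{sde}. The series converges uniformly on the complex strip $\{|\operatorname{Im}x|<1\}$, so $w$ is smooth. It is also positive, even, integrable and decreasing on $[0,\infty)$, and $|w'|\le w$. In place of \eqref{tail} we have
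\[
w(R_n)\le\frac{b_1}{2R_n}\qquad\text{and}\qquad\int_{R_n}^\infty w(x)\,dx\ge\frac\pi4\sum_{k\ge n}(b_k-b_{k+1})=\frac\pi4\,b_n.
\]
For large $n$, the argument of Section~\ref{proof1} thus gives
\[
2e_n\ge c_1b_n^{1/p}-c_2(n+1)^{-1/(2p)}\ge c_1a_n.
\]
By monotonicity, $e_n\ge c\cdot a_n$ for all $n\in\N$. Multiplying $w$ by $c^{-p}$ multiplies $X_7$ by $1/c$, and we arrive at $e_n\ge a_n$ for all $n\in\N$.

Our argument requires an interval that is free of evaluation times for every path, and it relies on $G(N)$ having barely a $p$-th moment. It therefore does not settle the questions in \cite[Section 6]{MY17} on lower bounds for adaptive methods or for solutions with higher moments. Nor do we address the question raised there on derivatives of sublinear growth.

\end{document}
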